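\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{R}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\gb}{\overline{g}}

\begin{document}
\title[Uniqueness of photon spheres by analytic continuation]{Uniqueness of photon spheres in static vacuum spacetimes by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q75, Secondary 83C15, 83C20, 53C24}
\keywords{Photon sphere, static spacetimes, Cauchy data, analytic continuation}

\begin{abstract}
We give a short proof of Cederbaum's theorem that an asymptotically flat static vacuum spacetime bounded by a photon sphere is a Schwarzschild exterior. The photon sphere already carries the full Cauchy data of the Schwarzschild solution, so the theorem follows by analytic continuation.
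\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Outside its horizon, the Schwarzschild spacetime of mass $m>0$ has the metric $-\Nb^{2}dt^{2}+\gb$, where
\begin{align}\label{schwarz}
\gb=\Nb^{-2}dr^{2}+r^{2}\Omega,\qquad \Nb=\sqrt{1-2m/r},\qquad r>2m,
\end{align}
and $\Omega$ is the metric of the unit sphere. A light ray emitted tangentially to the cylinder $\{r=3m\}$ never leaves it. This cylinder is the \emph{photon sphere}.

Claudel, Virbhadra and Ellis \cite{CVE} studied such hypersurfaces in spherical symmetry. Cederbaum \cite{Ced} defined photon spheres in arbitrary asymptotically flat static vacuum, or \emph{AF-geometrostatic}, spacetimes and showed that there are no further examples. We recall her definitions in Section~\ref{sec:setup}, and in Section~\ref{sec:proof} we give a new proof of her result:

\begin{theorem}[Cederbaum]\label{thm:intro}
Suppose that the inner boundary of an AF-geometrostatic spacetime is a photon sphere of mean curvature $\mathfrak{H}$, and that the lapse regularly foliates the spacetime. Then $\mathfrak{H}$ is a positive constant, the mass is $m=1/(\sqrt3\,\mathfrak{H})$, and the spacetime is isometric to the region $\{r\geq3m\}$ of the Schwarzschild spacetime of mass $m$.
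\end{theorem}

The idea is that the symmetry has a local cause. A time slice of a photon sphere is umbilic and has constant curvature, and the lapse and its normal derivative are constant on it. After rescaling the lapse, these are exactly the Cauchy data of $\{r=3m\}$. A Schwarzschild collar can therefore be attached \emph{smoothly}. Static vacuum solutions are real analytic, so the formula for the metric on the collar holds everywhere.

The earlier proofs known to us obtain the symmetry from the equality case of a global inequality involving the mass. Cederbaum \cite{Ced} integrates two differential inequalities of Israel \cite{Israel} out to infinity. Cederbaum and Galloway \cite{CG} remove the foliation hypothesis by gluing, doubling, compactifying conformally, and applying a low regularity positive mass theorem. Raulot \cite{Raulot} uses spinors and, for connected boundaries, gives a second proof based on a divergence identity and the maximum principle. Proofs by Robinson type identities and by monotonicity formulas are given in \cite{CCF,CCLP}; see also \cite{HW} for an approach through a Minkowski inequality. The argument below needs no integral identity, no geometric inequality, and no expansion at infinity. Apart from textbook facts, it uses only the interior analyticity of static vacuum solutions \cite{MzH}. A few extra lines also give the theorem of \cite{CG} on disconnected photon spheres, without the positive mass theorem (Remark~\ref{rem:general}).

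The ingredients have the following sources. The boundary identities of Proposition~\ref{prop:data} are due to Cederbaum \cite{Ced}; we derive them afresh. Attaching a Schwarzschild piece with a rescaled lapse is the first step in \cite{CG}, where the junction is shown to be $C^{1,1}$. That Cauchy data determine an Einstein metric near a boundary is a known principle, see Anderson and Herzlich \cite{AH} and, for stationary spacetimes, Chru\'sciel and Delay \cite{CD}; we do not use their theorems. Our contribution is the observation that the junction is smooth, and that this makes the global inequalities unnecessary.

\section{Setup and definitions}\label{sec:setup}
We work in the setting of \cite{Ced}.

\begin{definition}[AF-geometrostatic spacetimes]
A \emph{static vacuum system} $(M,g,N)$ is a connected Riemannian $3$-manifold $(M,g)$, possibly with boundary, together with a \emph{lapse} $N:M\to\R^{+}$, such that $g$ and $N$ are smooth up to the boundary and
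\begin{align}\label{static}
N\Ric=\nabla^{2}N,\qquad \triangle N=0.
\end{align}
Equivalently, the metric $\mathfrak{g}=-N^{2}dt^{2}+g$ on $\mathfrak{L}^{4}=\R\times M$ is Ricci flat. The system and the spacetime are \emph{AF-geometrostatic} if $M$ is complete up to its boundary and consists of a compact set and one end, diffeomorphic to the exterior of a ball in $\R^{3}$, on which $g_{ij}-\delta_{ij}\in W^{k,2}_{-\tau}$ and $N-1\in W^{k+1,2}_{-\tau}$ for some $k\geq3$ and some non-integer $\tau>1/2$.
\end{definition}

For the weighted Sobolev spaces see \cite{Bartnik}. Of the decay conditions, our construction of the isometry uses only the consequence
\begin{align}\label{decay}
g_{ij}\to\delta_{ij},\qquad N\to1,\qquad |dN|\to0\qquad\text{at infinity},
\end{align}
which follows from the Sobolev embedding. Note that \eqref{static} forces the scalar curvature $\Scal$ to vanish, and that \eqref{static} is preserved when $N$ is multiplied by a positive constant. We need the following classical regularity statement.

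\begin{theorem}[M\"uller zum Hagen \cite{MzH}]\label{thm:analytic}
The interior of any static vacuum system has a real analytic atlas, compatible with its smooth structure, in which $g$ and $N$ are real analytic.
\end{theorem}

This is a purely local instance of elliptic regularity. In terms of $\gamma=N^{2}g$ and $U=\log N$, the equations read ${}^{\gamma}\!\Ric=2\,dU\otimes dU$ and ${}^{\gamma}\!\triangle U=0$. In $\gamma$-harmonic coordinates they form an analytic elliptic system with principal part $\gamma^{ij}\partial_{i}\partial_{j}$, and smooth solutions of such systems are analytic \cite{Morrey}.

\subsection{Definition of photon surfaces and photon spheres}
\begin{definition}[\cite{CVE,Ced}]
A timelike embedded hypersurface $P^{3}\hookrightarrow\mathfrak{L}^{4}$ is a \emph{photon surface} if each null vector tangent to $P^{3}$ generates a geodesic of $\mathfrak{g}$ that runs within $P^{3}$. A \emph{photon sphere} is a photon surface on which $N$ takes a constant value $N_{0}$.
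\end{definition}

The photon sphere is the \emph{inner boundary} if $P^{3}=\R\times\partial M$. The hypothesis that $N$ \emph{regularly foliates} the spacetime says in particular that $dN$ vanishes nowhere on $M$. We will use this only on $\partial M$.

\subsection{Notation and conventions}
Throughout, $\Sigma$ is a compact connected component of $\partial M$, and $\nu$ is its unit normal pointing into $M$, that is, towards infinity. We write $\sigma$ for the induced metric, $K$ for the Gau{\ss} curvature, $h(X,Y)=g(\nabla_{X}\nu,Y)$ for the second fundamental form, and $H$ for its trace. The second fundamental form and mean curvature of $\R\times\Sigma$ in $\mathfrak{L}^{4}$ are then
\begin{align}\label{frakh}
\mathfrak{h}=-N\nu(N)\,dt^{2}+h,\qquad \mathfrak{H}=\nu(N)/N+H.
\end{align}

In \eqref{schwarz} we allow $\Omega$ to be any metric of Gau{\ss} curvature $1$ on $\Sigma$. This changes nothing locally, so $(\gb,\Nb)$ still solves \eqref{static}. Taking $u=\Nb\in(0,1)$ as a coordinate in place of $r=2m/(1-u^{2})$, we have
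\begin{align}\label{schwarzu}
\gb=\frac{16m^{2}}{(1-u^{2})^{4}}\,du^{2}+\frac{4m^{2}}{(1-u^{2})^{2}}\,\Omega.
\end{align}
The radius $r=3m$ corresponds to $u=1/\sqrt3$.

\section{Proof of the main theorem}\label{sec:proof}
We prove Theorem~\ref{thm:intro} in the following form.

\begin{theorem}\label{thm:main}
Let $(M,g,N)$ be an AF-geometrostatic system such that $\R\times\partial M$ is a photon sphere and $dN\neq0$ on $\partial M$. Then $\mathfrak{H}$ is a positive constant, and there is an isometry from $(M,g)$ onto $([3m,\infty)\times\mathbb{S}^{2},\gb)$, with $m=1/(\sqrt3\,\mathfrak{H})$, that takes $N$ to $\Nb$.
\end{theorem}

Such a map induces an isometry of the spacetimes, and the ADM mass, being a geometric invariant \cite{Bartnik}, then equals $m$. We begin by computing the Cauchy data of a photon sphere.

\begin{Prop}\label{prop:data}
Let $(M,g,N)$ be a static vacuum system for which $\R\times\Sigma$ is a photon sphere. Then $\kappa:=\mathfrak{H}/3$ is constant on $\Sigma$, and
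\begin{align}\label{data}
h=\kappa\sigma,\qquad \nu(N)=\kappa N_{0},\qquad K=3\kappa^{2}.
\end{align}
\end{Prop}

\begin{proof}
If a geodesic $c$ of $\mathfrak{g}$ runs within $\R\times\Sigma$, differentiating $\mathfrak{g}(\dot c,\nu)=0$ gives $\mathfrak{h}(\dot c,\dot c)=0$. Apply this to the null vectors $N^{-1}\partial_{t}+e$, where $e$ is any unit vector tangent to $\Sigma$. By \eqref{frakh} we get $h(e,e)=\nu(N)/N_{0}$, hence $\mathfrak{H}=3\nu(N)/N_{0}$. This proves the first two identities.

For $X$ tangent to $\Sigma$, the Codazzi equation and \eqref{static} give, respectively,
\begin{align*}
\Ric(X,\nu)&=(\operatorname{div}_{\sigma}h)(X)-X(H)=-X(\kappa),\\
\Ric(X,\nu)&=N_{0}^{-1}\bigl(X(\nu(N))-(\nabla_{X}\nu)(N)\bigr)=X(\kappa).
\end{align*}
So $\kappa$ is constant. Since $N$ is harmonic on $M$ and constant on $\Sigma$, we have $\nabla^{2}N(\nu,\nu)=-H\nu(N)$, that is, $\Ric(\nu,\nu)=-2\kappa^{2}$. The Gau{\ss} equation now yields
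\[
2K=\Scal-2\Ric(\nu,\nu)+H^{2}-|h|^{2}=0+4\kappa^{2}+4\kappa^{2}-2\kappa^{2}=6\kappa^{2}.\qedhere
\]
\end{proof}

When $\kappa\neq0$, we set
\begin{align}\label{normalize}
m:=\frac{1}{\sqrt3\,|\mathfrak{H}|}=\frac{1}{3\sqrt3\,|\kappa|},\qquad \Omega:=\frac{\sigma}{9m^{2}},\qquad V:=\frac{N}{\sqrt3\,N_{0}}.
\end{align}
Then $\Omega$ has Gau{\ss} curvature $27m^{2}\kappa^{2}=1$, and $(M,g,V)$ is a static vacuum system. From now on, $(\gb,\Nb)$ is formed with this $m$ and this $\Omega$.

\begin{Prop}\label{prop:collar}
If $\kappa\neq0$ in Proposition~\ref{prop:data}, then $(M,g,V)$ extends across $\Sigma$ to a smooth static vacuum system on $\widehat{M}=M\cup_{\Sigma}C$, where $C$ is a collar, attached along $r=3m$, on which $(g,V)=(\gb,\Nb)$.
\end{Prop}

\begin{proof}
Let $s$ be the distance from $\Sigma$, so that $g=ds^{2}+\sigma_{s}$ on a neighborhood $[0,\varepsilon)\times\Sigma$ of $\Sigma$. To put $\gb$ in the same form, define $r(s)$ for $|s|<\varepsilon$ by $r(0)=3m$ and $r'=\pm\Nb(r)$, where the sign is that of $\kappa$ and $\varepsilon$ is small. Then $\gb=ds^{2}+r(s)^{2}\Omega$, and at $s=0$
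\[
r^{2}\Omega=\sigma,\qquad \tfrac12\partial_{s}(r^{2}\Omega)=\kappa\sigma,\qquad \Nb=\frac{1}{\sqrt3},\qquad \partial_{s}\Nb=\pm\frac{m}{r^{2}}=\frac{\kappa}{\sqrt3}.
\]
By \eqref{data}, the pairs $w=(\sigma_{s},V)$ and $\overline{w}=(r^{2}\Omega,\Nb)$ thus have the same value and the same first $s$-derivative at $s=0$.

In these coordinates, the tangential part of $\Ric=V^{-1}\nabla^{2}V$ and the equation $\triangle V=0$ read
\begin{align*}
\tfrac12\partial_{s}^{2}\sigma_{IJ}&=K\sigma_{IJ}+2h_{IL}h^{L}{}_{J}-Hh_{IJ}-V^{-1}\bigl({}^{\sigma}\nabla^{2}_{IJ}V+h_{IJ}\,\partial_{s}V\bigr),\\
\partial_{s}^{2}V&=-H\,\partial_{s}V-{}^{\sigma}\!\triangle V,
\end{align*}
where $\sigma$, $h=\frac12\partial_{s}\sigma$, $H$ and $K$ refer for the moment to the level sets of $s$. Only the shape of this system matters. In local coordinates $y$ on $\Sigma$ it is
\[
\partial_{s}^{2}w=F(w,\partial_{s}w,\partial_{y}w,\partial_{y}^{2}w)
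\]
with $F$ smooth, and $\overline{w}$ solves it too. Differentiating $j$ times in $s$ expresses $\partial_{s}^{j+2}w$ through $w,\dots,\partial_{s}^{j+1}w$ and their $y$-derivatives. By induction, all derivatives of $w$ and $\overline{w}$ agree along $s=0$. Hence $w$ is smoothly continued by $\overline{w}$ to $C=(-\varepsilon,0]\times\Sigma$, and \eqref{static} holds on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a component $\Sigma$ of $\partial M$. Since $dN\neq0$ there, \eqref{data} gives $\kappa\neq0$, so we may attach the collar $C$. By Theorem~\ref{thm:analytic}, $g$ and $V$ are analytic on the interior of $\widehat{M}$, which is connected and contains $\Sigma$.

\subsubsection*{Determining the lapse on the boundary}
By \eqref{schwarzu}, the identity
\begin{align}\label{gradient}
16m^{2}\,|dV|^{2}=(1-V^{2})^{4}
\end{align}
holds on $C$. Both sides are analytic, so it holds on the interior of $\widehat{M}$, and by continuity on all of $\widehat{M}$. At infinity, $|dV|\to0$ and $V\to1/(\sqrt3\,N_{0})$ by \eqref{decay}. Therefore $N_{0}=1/\sqrt3$, and $V=N$ on $M$.

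\subsubsection*{The sign of $\mathfrak{H}$ and the topology}
The strong maximum principle now gives $N_{0}<N<1$ on $M\setminus\partial M$. Thus $\nu(N)\geq0$ on $\Sigma$, and so $\mathfrak{H}=3\kappa>0$. The function $N:M\to[N_{0},1)$ is proper by \eqref{decay} and has no critical points by \eqref{gradient}. The flow of $\nabla N/|\nabla N|^{2}$ therefore defines a diffeomorphism
\[
\Psi:[N_{0},1)\times\partial M\to M,\qquad \Psi(N_{0},y)=y,\qquad N(\Psi(u,y))=u.
\]
As $M$ is connected, $\partial M=\Sigma$. For $u$ close to $1$, the map $\Psi(u,\cdot)$ embeds the closed surface $\Sigma$ into the end, hence into $\R^{3}$. So $\Sigma$ is orientable, and $(\Sigma,\Omega)$, having curvature $1$, is the unit sphere.

\subsubsection*{Identifying the metric}
Flowing backwards along $\nabla V/|\nabla V|^{2}$ into the collar, we extend $\Psi$ to $(N_{0}-\delta,1)\times\Sigma$ for some $\delta>0$. This vector field is analytic, and so are the regular level set $\Sigma$ of $V$ and its metric $\Omega$. Hence $\Psi^{*}g$ and the right-hand side of \eqref{schwarzu} are analytic tensor fields on $(N_{0}-\delta,1)\times\Sigma$. They agree for $u<N_{0}$, because on $C$ we have $g=\gb$ and $\nabla V/|\nabla V|^{2}=\partial_{u}$. So they agree everywhere. We conclude that $\Psi^{*}g=\gb$ and $N\circ\Psi=\Nb$ on $\{u\geq1/\sqrt3\}=\{r\geq3m\}$, with $m=1/(\sqrt3\,\mathfrak{H})$.
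\end{proof}

\begin{remark}[Dropping the foliation hypothesis]\label{rem:general}
Theorem~\ref{thm:main} remains true if nothing is assumed about $dN$ and if $N$ is only required to be constant on each component of $\partial M$. This is the statement of \cite[Theorem~3.1]{CG}.

To see this, suppose first that $\kappa=0$ on some component $\Sigma$. Then \eqref{data} are the Cauchy data of the flat solution $(ds^{2}+\sigma,N_{0})$, which can be attached smoothly exactly as in Proposition~\ref{prop:collar}. By analyticity, $N$ is constant on $M$. Hence $g$ is flat by \eqref{static}, and all of $\partial M$ is totally geodesic by \eqref{data}. The normal exponential map of $\partial M$ then has Jacobian $1$, so the points within distance $\rho$ of $\partial M$ fill a volume of at most $\rho\,|\partial M|$. This contradicts the cubic volume growth of the end.

Thus $\kappa\neq0$ on every component. The first step of the proof, applied to each component in turn, gives $N=1/\sqrt3$ on all of $\partial M$. The other two steps are unchanged.
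\end{remark}

\begin{remark}[Scope of the method]
The argument works because the Gau{\ss} curvature found in \eqref{data} determines $\sigma$ up to local isometry. It does not reprove Israel's theorem, as there is no analogous local constraint on a horizon. Nor does it cover higher dimensions, where the same computation fixes only the scalar curvature of $\Sigma$.
\end{remark}

\end{document}
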